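\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\hG}{\widehat G}
\newcommand{\hK}{\widehat K}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Td}{\mathrm{Td}}
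\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Localization theorem for equivariant arithmetic G-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Tang proved an arithmetic analogue of Quillen's localization theorem, in positive degrees, for regular proper arithmetic schemes with an action of $\mu_n$. We prove it for all separated schemes of finite type over an arithmetic ring, for any flat affine group scheme of finite type, and in all degrees. As in Quillen's theorem, the sequence ends with a surjection of $G_0$-groups. The proof uses an equivariant regulator for singular schemes which is functorial at the level of spectra, and an exact localization sequence for closed currents of finite mass. As an application, we prove an arithmetic concentration theorem at every prime of the representation ring of a diagonalisable group scheme.

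\tableofcontents

\section{Introduction}
Let $H$ be a flat affine group scheme of finite type over a noetherian ring $D$. By an $H$-scheme we mean a separated $D$-scheme of finite type with an action of $H$. Write $G(X,H)$ for the K-theory spectrum of equivariant coherent sheaves on an $H$-scheme $X$, and $G_m(X,H)$ for its homotopy groups. The basic tool for computing these groups is Quillen's localization theorem \cite{Q}, in the equivariant form due to Thomason \cite[Theorem 2.7]{Th1}.

\begin{thm}\label{alg}
Let $X$ be an $H$-scheme, $Y\subset X$ an invariant closed subscheme and $U=X\setminus Y$. Then $G(Y,H)\to G(X,H)\to G(U,H)$ is a fibre sequence of connective spectra. Its long exact sequence therefore ends with
$$\cdots\to G_1(U,H)\to G_0(Y,H)\to G_0(X,H)\to G_0(U,H)\to0.$$
\end{thm}

From now on $(D,\Sigma,F_\infty)$ is an arithmetic ring in the sense of Gillet and Soul\'e \cite{GS1}. Following a proposal of Deligne and Soul\'e, Tang \cite{T1} defined groups $\hK_m(X,\mu_n)$, $m\geq1$, through the homotopy fibre of an equivariant form of the Burgos--Wang regulator \cite{BW}. Here $X$ is a $\mu_n$-equivariant arithmetic scheme, that is, a $\mu_n$-quasi-projective $D$-scheme with smooth generic fibre. His main theorem is the following.

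\begin{thm}[{\cite[Theorem 1.3]{T1}}]\label{tang}
Let $Y\subset X$ be an equivariant closed immersion of regular $\mu_n$-equivariant arithmetic schemes, with complement $U$. If $X$ is proper over $D$, there is a long exact sequence
$$\cdots\to\hK_2(U,\mu_n)\to\hK_1(Y,\mu_n)\to\hK_1(X,\mu_n)\to\hK_1(U,\mu_n).$$
\end{thm}

In comparison with Theorem~\ref{alg}, the schemes must be proper and regular, the group must be $\mu_n$, and the sequence stops before degree $0$, which is the degree of classical Arakelov geometry. Moreover, the direct image depends on a homotopy chosen separately for each immersion. In this paper we remove all of these restrictions.

Let us describe the groups that we use. Fix a semisimple element $g$ of $H$ at infinity (Definition~\ref{g}); for $H=\mu_n$ this is the usual choice of a primitive root of unity. Let $X_g$ be the real variety of fixed points of $g$. We construct a regulator $\tau_g$ from $G(X,H)$ to a complex $\cH(X_g)_R$ which computes the real absolute Hodge homology of $X_g$, with scalars extended to $R=\R$ or $\C$. We also construct a space $Z(X_g)$ of closed currents of finite mass and a class map $\cl:Z(X_g)\to\cH(X_g)$. Then we set
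$$\hG_m(X,H):=\pi_m\big(G(X,H)\times_{\cH(X_g)_R}Z(X_g)_R\big).$$
For $m\geq1$ these are the homotopy groups of the fibre of $\tau_g$. An element of $\hG_0(X,H)$ has an image in $Z(X_g)_R$, called its curvature. Our main result is the following.

\begin{thm}\label{main}
The groups $\hG_m(X,H)$ are covariant for all proper morphisms of $H$-schemes and contravariant for open immersions.

(i). Let $X$ be any $H$-scheme, $Y\subset X$ any invariant closed subscheme and $U=X\setminus Y$. There is a natural long exact sequence
$$\cdots\to\hG_m(Y,H)\to\hG_m(X,H)\to\hG_m(U,H)\to\hG_{m-1}(Y,H)\to\cdots$$
which maps to the sequence of Theorem~\ref{alg} and ends with
$$\cdots\to\hG_1(U,H)\to\hG_0(Y,H)\to\hG_0(X,H)\to\hG_0(U,H)\to0.$$

(ii). If $X$ is a regular $\mu_n$-equivariant arithmetic scheme, proper or not, then $\hG_m(X,\mu_n)\cong\hK_m(X,\mu_n)$ for $m\geq1$. If $X$ is also proper, the group $\hK_0(X,\mu_n)$ of Gillet--Soul\'e \cite{GS2} and K\"ohler--Roessler \cite{KR} embeds in $\hG_0(X,\mu_n)$ as the subgroup of classes with smooth curvature.
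\end{thm}

Tang allows either absolute Hodge cohomology or its weak form, Deligne--Beilinson cohomology, and writes his paper with the latter. We treat both. In the weak version Theorem~\ref{main} remains true except for the final surjectivity. That surjectivity holds when $Y_g$ is smooth and proper, hence in the situation of Theorem~\ref{tang}, but we show that it fails in general. In both versions we obtain:

\begin{cor}
Theorem~\ref{tang} holds without the assumption that $X$ is proper.
\end{cor}

The enlargement of $\hK_0$ in (ii) cannot be avoided. We show in Proposition~\ref{smoothfail} that there is no localization sequence for groups with smooth curvature. The same argument applies to Takeda's higher arithmetic K-groups \cite{Ta}, a case left aside in \cite{T1}.

The proof has two main steps. The first is to make the regulator commute coherently with direct images. We obtain it as an extension of scalars, from K-theory to Hodge cohomology and from the representation ring to $R$, so that its functoriality is automatic. Thomason's concentration theorem \cite{Th2} identifies the target. The second step is to find currents on singular and non-proper varieties for which $0\to Z(Y)\to Z(X)\to Z(U)\to0$ is exact. Differences of closed positive currents of finite mass have this property. This rests on the Skoda--El Mir theorem and on a mass estimate of Dinh and Sibony \cite{DS}. The class map is constructed on smooth proper varieties by duality. It is then extended by Kuijper's form \cite{Ku} of the descent theorem of Guill\'en and Navarro Aznar \cite{GN}.

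Let us indicate what was known. For the trivial group, Holmstrom and Scholbach \cite{HS,Sc} obtained localization sequences from motivic homotopy theory, and we follow their view of the regulator. Together with Jin's description of G-theory \cite{Jin}, their work essentially contains the case $H=1$, $m\geq1$ of Theorem~\ref{main}(i). In degree $0$ it sees only the classes of curvature zero. In the equivariant case, Tang's sequel \cite{T2} constructs direct images for generically smooth morphisms of regular projective schemes, and treats their transitivity up to torsion. Currents were used to make arithmetic groups covariant in \cite[Section 6.2]{BKK} and \cite{BFL}, among other places. To our knowledge, Theorem~\ref{main} is new for non-trivial $H$ beyond Theorem~\ref{tang}, and its degree $0$ part is new even for $H=1$. We do not compare our direct images with those defined by analytic torsion.

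The paper is organized as follows. Section~\ref{s2} constructs the regulator and Section~\ref{s3} the currents. In Section~\ref{s4} we prove Theorem~\ref{main} and give the two counterexamples. Section~\ref{s5} contains the concentration theorem.

\section{Equivariant regulator maps for singular schemes}\label{s2}
We use the language of $\infty$-categories, so natural transformations include all higher coherences. A complex is regarded as a spectrum, with $\pi_m=H^{-m}$. A variety is a separated scheme of finite type over $\R$, unless it is said to be complex.

\subsection{Borel--Moore theories}
Let $\cV$ be the category of varieties in which a morphism $X\to X'$ is a pair $(U,f)$, with $U\subset X$ open and $f:U\to X'$ proper. Define $\cV^H$ in the same way from $H$-schemes, invariant open subschemes and equivariant maps. The empty scheme is a zero object. A closed subscheme $Y\subset X$ with complement $U$ gives morphisms $Y\to X\to U$ whose composite is zero.

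\begin{defn}
A Borel--Moore theory is a functor $\Theta$ from $\cV$ or $\cV^H$ to a stable $\infty$-category, such that $\Theta(\emptyset)=0$ and every $\Theta(Y)\to\Theta(X)\to\Theta(U)$ is a fibre sequence.
\end{defn}

Finite limits of Borel--Moore theories are Borel--Moore theories. So are their composites with exact functors.

\begin{thm}\label{kuijper}
On Borel--Moore theories $\cV\to D(\R)$, restriction to the category of smooth proper varieties and ordinary morphisms is fully faithful.
\end{thm}
\begin{proof}
This is part of \cite[Theorem 1.1]{Ku}, applied to $D(\R)^{\rm op}$. Varieties are reduced there. This makes no difference, because $\Theta(X_{\rm red})\to\Theta(X)$ is a natural equivalence.
\end{proof}

\begin{lem}\label{conn}
If a Borel--Moore theory $\Theta:\cV\to D(\R)$ is connective on smooth projective varieties, then it is connective on all varieties.
\end{lem}
\begin{proof}
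Let $V$ be smooth projective and let $V_1\cup\dots\cup V_r$ be a strict normal crossing divisor on it. Then $\Theta(V\setminus\bigcup_{k\leq r}V_k)$ is the cofibre of
$$\textstyle\Theta(V_r\setminus\bigcup_{k<r}V_k)\to\Theta(V\setminus\bigcup_{k<r}V_k),$$
so it is connective by induction on $r$. By resolution of singularities this covers all smooth quasi-projective varieties. Every variety has a finite stratification by these, and connective objects are stable under extensions.
\end{proof}

We shall use the standard coherent functoriality of G-theory. Derived categories of quasi-coherent sheaves satisfy base change and the projection formula for schematic, quasi-compact and separated morphisms of derived stacks. They therefore form a lax symmetric monoidal functor on correspondences, by the categorical extension theorems of \cite[Chapters 7 and 9]{GR}. All correspondences composed below are Tor-independent, so no derived schemes occur. Passing to bounded coherent complexes on $[X/H]$ and applying K-theory makes $G(\cdot,H)$ a functor on $\cV^H$. It is compatible with flat base change and with tensor products by perfect complexes. It is a Borel--Moore theory by Theorem~\ref{alg}.

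\subsection{Hodge cohomology and Hodge homology}
By a Dolbeault complex we mean a bounded double complex $C$ of complex vector spaces, with a real structure $C_\R$ such that $\overline{C^{a,b}}=C^{b,a}$, and with a conjugate-linear involution $\sigma$ preserving all this structure. Let $F$ be the filtration by the first degree. Put
$$\fD(C)=\bigoplus_{p\in\Z}\big\{x\in\R[t,dt]\otimes_\R C\ :\ x|_{t=0}\in(2\pi i)^pC_\R,\ x|_{t=1}\in F^pC\big\}^\sigma[2p].$$
This is the multiplicative model of the Deligne complex (cf.\ \cite{BW,BNT}). It is naturally quasi-isomorphic to the smaller complex of \cite[Theorem 2.6]{Bu1}. The functor $\fD$ is lax symmetric monoidal and takes filtered quasi-isomorphisms to quasi-isomorphisms. A closed $\sigma$-invariant element of $(2\pi i)^pC_\R\cap C^{p,p}$, taken constant in $t$, is a cycle of degree $0$ in $\fD(C)$.

For a smooth variety $B$, let $E_{\log}(B)$ be the complex of forms on $B(\C)$ with logarithmic singularities along infinity, with $\sigma\eta=\overline{F_\infty^*\eta}$. Put $\cE^{\rm w}(B)=\fD(E_{\log}(B))$. Let $\cE^{\rm a}(B)$ be the subalgebra obtained by using $\widehat W_{2p}E_{\log}(B)$ in the $p$-th summand, where $\widehat W$ is the d\'ecalage of the weight filtration. Then
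$$\pi_m\cE^{\rm w}(B)=\bigoplus_pH^{2p-m}_{\mathcal D}(B,\R(p)),$$
and $\cE^{\rm a}$ computes absolute Hodge cohomology in the same way. \emph{From now on, a statement without a superscript holds for both versions.} We recall two standard facts (see \cite{Be,BW,HS,BNT}).
\begin{itemize}
\item[(E1)] $\cE$ is a motivic sheaf, that is, an $\mathbb A^1$-invariant Nisnevich sheaf of spectra on smooth varieties. It satisfies the projective bundle formula.
\item[(E2)] If $V$ is smooth and proper, then $\cE^{\rm a}(V)$ is the connective cover of $\cE^{\rm w}(V)$. Moreover $\pi_0\cE(V)$ is the sum over $p$ of the spaces of $\sigma$-invariant classes of type $(p,p)$ in $H^{2p}(V(\C),\R(p))$.
\end{itemize}

Let $\cK$ be the motivic sheaf of algebraic K-theory. On the pointed variety $(\PP^1,\infty)$ we have the class $\beta=1-[\cO(-1)]$ in $\cK$, and the first Chern form $\kappa$ of $\cO(1)$ in $\cE$. Call a $\cK$-module $\mathcal M$ in motivic sheaves periodic if $\beta:\mathcal M\to\Omega_{\PP^1}\mathcal M$ is an equivalence, and similarly for $\cE$ and $\kappa$. Apply \cite[Proposition 3.2]{Ho1} to these module categories. It shows that $\cK$ and $\cE$ are represented by $E_\infty$-rings $\bK$ and $\bE$ in the stable motivic category $SH(\R)$. It also shows that $\bK$-modules are equivalent to periodic $\cK$-modules, and $\bE$-modules to periodic $\cE$-modules. We write $B_+$ for the suspension spectrum of a smooth variety, and $\mathbf M^B$ for the internal Hom from $B_+$ to $\mathbf M$.

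The ring $\bE^{\rm a}$ is rational and orientable. Hence it is uniquely an algebra over Beilinson's motivic cohomology spectrum, over which $\bK_\Q$ is free on the invertible element $\beta$ \cite[14.2.16, 14.2.17]{CD}. So $\beta\mapsto\kappa$ defines a morphism of $E_\infty$-rings
$$\ch:\bK\to\bE^{\rm a}\to\bE^{\rm w},$$
which we fix once and for all (compare \cite{HS,BNT}). By construction it maps the Adams eigenspace of weight $p$ to the $p$-th summand. Thus it maps $\log[\cO(1)]\in K_0(\PP^r)_\Q$ to a multiple of $c_1(\cO(1))$, and restriction to $\PP^1$ shows that the factor is $1$. By the splitting principle, $\ch$ is the usual Chern character on $K_0$.

Now let $X$ be any variety. By Quillen's theorems, $B\mapsto G(X\times B)$ is a motivic sheaf and a periodic $\cK$-module. Let $\bG_X$ be the corresponding $\bK$-module. By Theorem~\ref{alg}, $X\mapsto\bG_X$ is a Borel--Moore theory.

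\begin{defn}
Let $\cH(X)\in D(\R)$ be the mapping spectrum from the unit of $SH(\R)$ to $\bG_X\otimes_\bK\bE$. The regulator $\tau:G(X)\to\cH(X)$ is induced by $\bG_X\to\bG_X\otimes_\bK\bE$.
\end{defn}

\begin{lem}\label{smooth}
The regulator $\tau$ is a morphism of Borel--Moore theories. For smooth $X$ there is an equivalence $\cH(X)\simeq\cE(X)$, compatible with open immersions, under which $\tau$ becomes $\ch$.
\end{lem}
\begin{proof}
The first assertion holds because extension of scalars and mapping spectra are exact functors. If $X$ is smooth, then $\bG_X=\bK^X$. The object $X_+$ is dualisable since the base field has characteristic $0$ \cite{Ri1}. Hence $\bK^X\otimes_\bK\bE\to\bE^X$ is an equivalence.
\end{proof}

In particular, if $X$ is closed in a smooth variety $B$, then $\cH(X)$ computes the cohomology of $B$ with supports in $X$. Thus $\cH^{\rm w}$ is Deligne homology and $\cH^{\rm a}$ is absolute Hodge homology.

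\subsection{The case of smooth proper varieties}
For a smooth proper variety $V$, let $E(V)$ be the complex of smooth forms and ${}'E(V)$ its continuous dual. Currents of bidimension $(a,b)$ have bidegree $(-a,-b)$. On a component of dimension $d$, a form $x$ defines the current $[x]:\eta\mapsto(2\pi i)^{-d}\int x\wedge\eta$.

\begin{prop}\label{currents}
There is an equivalence $\cH^{\rm w}(V)\simeq\fD({}'E(V))$ of covariant functors from smooth proper varieties to $D(\R)$. Composed with $\cE^{\rm w}(V)\simeq\cH^{\rm w}(V)$, it induces $x\mapsto[\Td(V)\,x]$ on homotopy groups.
\end{prop}
\begin{proof}
We omit the superscript w. We shall compare both sides with $\bE\otimes V_+$.

\emph{Step 1.} To $f:B\to V$ associate the structure sheaf of its graph in $V\times B$. Graphs are flat over $B$, and they are stable under base change in $B$ and under composition with maps $V\to V'$. So we obtain a $\bK$-linear map
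$$a_V:\bK\otimes V_+\to\bG_V=\bK^V,$$
natural in $V$. It is classified by $[\cO_\Delta]\in K_0(V\times V)$, where $\Delta$ is the diagonal.

We claim that $a_V$ is an equivalence. Let $q:V\to\Spec\R$ be the structure map and put ${\rm Th}=(V\times V)/(V\times V\setminus\Delta)\in SH(V)$. By duality for smooth proper morphisms (\cite[Theorem 2.4.50]{CD}, \cite[Theorem 6.9]{Ho2}), the collapse map $(V\times V)_+\to{\rm Th}$ induces an equivalence
$$\bK\otimes V_+\simeq q_*({\rm Th}\otimes q^*\bK).$$
By homotopy purity and the Thom isomorphism, ${\rm Th}\otimes q^*\bK$ is a free $q^*\bK$-module of rank one. Its maps to $q^*\bK$ are classified by the $K_0(V)$-module $K_{\Delta,0}(V\times V)$ of classes with supports in $\Delta$. By d\'evissage this module is generated by $[\cO_\Delta]$. Hence $[\cO_\Delta]$ defines an equivalence ${\rm Th}\otimes q^*\bK\simeq q^*\bK$, and the claim follows.

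\emph{Step 2.} For smooth $B$ put
$$\cE_V(B)=\fD\big(\Hom_\C(E(V),E_{\log}(B))\big),$$
using all linear maps. This is a dg-module over $\cE(B)$. It is strictly contravariant in $B$ and strictly covariant in $V$. Suppose that $V$ has pure dimension $d$. Exterior product and $x\mapsto[x]$ give maps of $E_{\log}(B)$-modules
$$E_{\log}(V\times B)\longleftarrow E(V)\otimes E_{\log}(B)\longrightarrow\Hom_\C(E(V),E_{\log}(B))(-d)[-2d],$$
natural in $B$. The first is a filtered quasi-isomorphism by the K\"unneth formula for mixed Hodge structures and the degeneration of the Hodge spectral sequences. The second is one by Serre duality. The sum over $p\in\Z$ in $\fD$ absorbs the twist and the shift, so $\cE_V\simeq\cE(V\times\cdot)$. Therefore $\cE_V$ is a periodic motivic sheaf. It defines an $\bE$-module $\bE_V$, functorial in $V$, with an equivalence $\bE_V\simeq\bE^V$ for each $V$.

A morphism $f:B\to V$ gives a cycle $f^*$ of degree $0$ in $\cE_V(B)$. This is strictly natural in $B$ and in $V$. We obtain a natural $\bE$-linear map
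$$b_V:\bE\otimes V_+\to\bE_V.$$
As a map to $\bE^V$, it is classified by an element of $\pi_0\cE(V\times V)$ which acts as the identity on de Rham cohomology. By (E2), this element is the class $[\Delta]$.

\emph{Step 3.} The equivalence $a_V\otimes_\bK\bE:\bE\otimes V_+\to\bE^V$ is classified by $\ch(\cO_\Delta)$. By (E2) and the Grothendieck--Riemann--Roch theorem,
$$[\Delta]={\rm pr}_1^*\Td(V)\cdot\ch(\cO_\Delta).$$
So $b_V$ is homotopic to $a_V\otimes_\bK\bE$ followed by multiplication by the unit $\Td(V)$. In particular $b_V$ is an equivalence. The natural equivalences
$$\bG_V\otimes_\bK\bE\longleftarrow\bE\otimes V_+\longrightarrow\bE_V$$
now give $\cH(V)\simeq\cE_V(\Spec\R)$. Finally, the natural inclusion of ${}'E(V)$ in $\Hom_\C(E(V),\C)$ is a filtered quasi-isomorphism. This proves both assertions.
\end{proof}

\subsection{Equivariant regulator maps}
Put $A=(\C^\Sigma)^{F_\infty}$. This is a finite product of copies of $\R$ and $\C$, and it is flat over $D$. For an $H$-scheme $X$, let $X_\R$ be the variety $X\otimes_DA$. Let $R$ be $\R$ or $\C$. A subscript $R$ on a real vector space or complex denotes extension of scalars.

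\begin{defn}\label{g}
A semisimple element $g$ of $H$ at infinity consists of a finitely generated subgroup $M\subset R^\times$ and a homomorphism $T_A\to H_A$, where $T=\Spec\R[M]$. We put $X_g=(X_\R)^T$.
\end{defn}

The inclusion $M\subset\C^\times$ is a point of $T(\C)$ which generates a dense subgroup, and $X_g(\C)$ is its fixed locus. The setting of \cite{KR,T1} is $H=\mu_n$, with $\Z/n\Z\cong M$ given by a primitive root of unity $\zeta_n$, and with $R=\C$ if $n>1$. Only the two stated properties of $A$ will be used. One may therefore also take $A=\C$ with a single embedding of $D$, and then every semisimple element of $H(\C)$ arises in this way.

We need Thomason's concentration theorem. Let $N$ be a finitely generated abelian group and $\rho$ a prime ideal of $\Z[N]$. Put $N_\rho=\{\chi\in N:1-[\chi]\in\rho\}$.

\begin{thm}\label{thomason}
Let $H=\Spec D[N]$ and $H_\rho=\Spec D[N/N_\rho]$. If $U$ is an $H$-scheme with $U^{H_\rho}=\emptyset$, then $G_*(U,H)_\rho=0$.
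\end{thm}
\begin{proof}
This is \cite[Th\'eor\`eme 2.1]{Th2}.
\end{proof}

Let $P$ be a variety with an action of $T$. Twisting by characters makes $G(P,T)$ a module over the spherical group ring $\mathbb S[M]$, naturally in $P$. The inclusion $M\subset R^\times$ makes $R$ an $\mathbb S[M]$-algebra. On the fixed locus the weight decomposition gives $G(P^T,T)=G(P^T)\otimes\mathbb S[M]$.

\begin{lem}\label{lefschetz}
The inclusion $\iota:P^T\to P$ induces an equivalence
$$\iota_*:G(P^T)\otimes R\longrightarrow G(P,T)\otimes_{\mathbb S[M]}R$$
of Borel--Moore theories on varieties with an action of $T$.
\end{lem}
\begin{proof}
Taking fixed points defines a functor on pairs $(U,f)$ which preserves the sequences $Y\to X\to U$, and $\iota$ is a natural transformation. The cofibre of $\iota_*$ is $G(U,T)\otimes_{\mathbb S[M]}R$, where $U=P\setminus P^T$. Its homotopy groups are the abutment of a spectral sequence starting from
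$${\rm Tor}_*^{\Q[M]}\big(G_*(U,T)_\Q,R\big).$$
Let $\rho$ be the kernel of $\Z[M]\to R$. Then $M_\rho$ is trivial, so $G_*(U,T)_\rho=0$ by Theorem~\ref{thomason} over the base $\R$. Since $R$ is a $\Z[M]_\rho$-module, the Tor groups vanish.
\end{proof}

\begin{defn}
The equivariant regulator $\tau_g$ is the composite
$$G(X,H)\to G(X_\R,T)\otimes_{\mathbb S[M]}R\xrightarrow{\ \iota_*^{-1}\ }G(X_g)\otimes R\xrightarrow{\ \tau\ }\cH(X_g)_R.$$
The first map is induced by the flat morphism $[X_\R/T]\to[X/H]$. The last map is the $R$-linear extension of $\tau$.
\end{defn}

Each of the three maps is a morphism of Borel--Moore theories on $\cV^H$. Hence so is $\tau_g$.

Suppose that $X_\R$ is smooth. Then $X_g$ is smooth. Let $\mathcal N$ be its normal bundle, and let ${\rm ev}:K(X_g,T)\to K(X_g)\otimes R$ be the extension of scalars. On bundles it is given by $\bigoplus_\chi\mathcal F_\chi\mapsto\sum_\chi\mathcal F_\chi\otimes\chi$. Put
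$$\ch_g=\ch\circ{\rm ev}\circ\iota^*:G(X,H)\to\cE(X_g)_R,\qquad\lambda={\rm ev}\big(\lambda_{-1}(\mathcal N^\vee)\big).$$

\begin{prop}\label{formula}
If $X_\R$ is smooth, then $\ch(\lambda)$ is invertible. Under $\cH(X_g)\simeq\cE(X_g)$ there is a homotopy $\ch(\lambda)\cdot\tau_g\simeq\ch_g$, compatible with open immersions.
\end{prop}
\begin{proof}
The component of $\ch(\lambda)$ with $p=0$ is a product of numbers $1-\chi$, where $\chi\neq1$ runs over the weights of $\mathcal N^\vee$. The other components are nilpotent. So $\ch(\lambda)$ is invertible.

Let $\mathcal F$ be an equivariant vector bundle on $X_g$. The canonical truncations of $L\iota^*\iota_*\mathcal F$ form a natural filtration with quotients $\mathcal F\otimes\wedge^k\mathcal N^\vee[k]$. This filtration is exact in $\mathcal F$. It commutes with twisting by characters and with restriction to open subsets. By the additivity theorem, $\iota^*\iota_*$ is therefore multiplication by $\lambda$ on $K(X_g)\otimes R$. Hence $\lambda\cdot\iota_*^{-1}\simeq{\rm ev}\circ\iota^*$. Apply the ring morphism $\ch$ and use Lemma~\ref{smooth}.
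\end{proof}

\section{Closed currents of finite mass}\label{s3}
In the first two subsections all varieties are complex, and open means Zariski open. We write $\omega$ for the Fubini--Study form of any projective space. We use the following facts from \cite[Chapter III, \S\S1--2]{Dem}. A positive current $S$ of bidimension $(p,p)$ has measure coefficients, and $S\wedge\phi^*\omega^p$ is a positive measure for every holomorphic map $\phi$ to a projective space. For an immersion $\phi$ this measure locally dominates the coefficients of $S$. The Skoda--El Mir theorem concerns a closed positive current on the complement of a closed analytic subset of a manifold. It states that if the mass is locally finite near that subset, then the extension by zero is closed.

\subsection{Two lemmas on positive currents}
\begin{defn}
Let $W$ be smooth and quasi-projective. A closed positive current $S$ of bidimension $(p,p)$ on $W$ has finite mass if $\int_{W'}S\wedge\phi^*\omega^p<\infty$ for every open $W'\subset W$ and every morphism $\phi$ from $W'$ to a projective space.
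\end{defn}

The next lemma and the idea of its proof are due to Dinh and Sibony \cite{DS}.

\begin{lem}\label{mass}
If $\int_WS\wedge e^*\omega^p<\infty$ for one locally closed embedding $e:W\to\PP^r$, then $S$ has finite mass.
\end{lem}
\begin{proof}
The current $e_*S$ is closed and positive on the complement of $\overline W\setminus W$ in $\PP^r$. Its extension by zero $\widetilde S$ is closed, by the Skoda--El Mir theorem. Convolution on the unitary group gives smooth closed positive forms $S_k$, cohomologous to $\widetilde S$, which converge weakly to $\widetilde S$.

Let $\phi:W'\to\PP^s$ be given. Cover $W'$ by finitely many sets $W\cap O$, where $O\subset\PP^r$ is open and $\phi|_{W\cap O}$ extends to $\psi:O\to\PP^s$. Choose a birational morphism $\pi:P\to\PP^r$, with $P$ smooth projective, which is an isomorphism over $O$ and such that $\psi$ extends to $P$. The number
$$c=\int_OS_k\wedge\psi^*\omega^p=\int_P\pi^*S_k\wedge\psi^*\omega^p$$
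depends only on cohomology classes, so it is independent of $k$. For every test function $0\leq u\leq1$ on $O$, positivity and weak convergence give $\int u\,\widetilde S\wedge\psi^*\omega^p\leq c$. Hence $\int_{W\cap O}S\wedge\phi^*\omega^p\leq c$.
\end{proof}

\begin{lem}\label{strata}
Let $S$ have finite mass on $W$, and let $W_1\subset W$ be a smooth locally closed subvariety. Then ${\bf 1}_{W_1}S$ is the direct image of a closed positive current of finite mass on $W_1$.
\end{lem}
\begin{proof}
After shrinking $W$ we may assume that $W_1$ is closed. The current $S'={\bf 1}_{W_1}S=S-{\bf 1}_{W\setminus W_1}S$ is closed by the Skoda--El Mir theorem. Let $u$ be a smooth function vanishing on $W_1$. Then $uS'=0$, and so $du\wedge S'=0$. A form whose pull-back to $W_1$ vanishes is locally a sum of multiples of such $u$ and $du$, so it is killed by $S'$. Thus $S'$ is the direct image of a current $S_1$ on $W_1$. Locally $S_1$ is the image of $S'$ under a holomorphic retraction, so it is closed and positive. It has finite mass by Lemma~\ref{mass}, applied to the restriction of an embedding of $W$.
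\end{proof}

\subsection{The localization sequence for currents}
Let $X$ be any complex variety. Consider the families $(\eta_x)_{x\in X(\C)}$, where $\eta_x$ is a real $(p,p)$-form on the Zariski tangent space at $x$. Let $\cT^p(X)$ be the real span of the families $h\,\phi^*\omega^p$. Here $\phi$ is a morphism from an open subset $X'\subset X$ to a projective space, $h$ is a bounded real Borel function on $X'(\C)$, and the family is extended by zero outside $X'$. The spaces $\cT^p$ are stable under pull-back by arbitrary morphisms and under extension by zero from open subsets. These two operations commute with each other.

\begin{defn}
Let $f:W\to X$ be any morphism from a smooth quasi-projective variety. Let $S$ be a closed positive current of bidimension $(p,p)$ and of finite mass on $W$. Define a linear form $f_*S$ on $\cT^p(X)$ by the absolutely convergent integral
$$(f_*S)(\eta)=\int_WS\wedge f^*\eta.$$
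We let $Z_p(X)$ be the real span of these linear forms.
\end{defn}

By duality, any morphism $f:X\to X'$ induces $f_*:Z_p(X)\to Z_p(X')$. An open immersion $j:U\to X$ induces $j^*:Z_p(X)\to Z_p(U)$, which restricts $S$ to the preimage of $U$. These maps make $Z_p$ a functor for the morphisms $(U,f)$ of Section~2.1.

\begin{thm}\label{exact}
(i). If $i:Y\to X$ is a closed immersion with complement $j:U\to X$, then the following sequence is exact:
$$0\to Z_p(Y)\xrightarrow{i_*}Z_p(X)\xrightarrow{j^*}Z_p(U)\to0.$$

(ii). If $V$ is smooth and proper, then $Z_p(V)$ embeds, compatibly with direct images, in the space of closed real currents of bidimension $(p,p)$. If $V$ is projective, the image consists of all differences of closed positive currents. In every case the image contains the smooth closed real forms of this bidimension.
\end{thm}
\begin{proof}
(i). A morphism from an open subset of $Y$ to a projective space extends locally to an open subset of $X$. Cutting the function $h$ into finitely many Borel pieces, we see that $\cT^p(X)\to\cT^p(Y)$ is surjective. So $i_*$ is injective. The identities $j^*i_*=0$ and $j^*j_*={\rm id}$ hold already on $\cT^p$.

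It remains to show that $z-j_*j^*z\in i_*Z_p(Y)$ for a generator $z=f_*S$. Partition $f^{-1}(Y)$ into finitely many smooth locally closed subvarieties $W_k$. Let $S_k$ be the current on $W_k$ given by Lemma~\ref{strata}. Then
$$z-j_*j^*z=\sum_k(f|_{W_k})_*S_k,$$
and every $f|_{W_k}$ factors through $Y$.

(ii). Take for $\phi$ the maps to $\mathbb A^p\subset\PP^p$ given by $p$ regular functions near a point $x$. Up to positive factors, the values of $\phi^*\omega^p$ at $x$ are all the products $i\alpha_1\wedge\overline\alpha_1\wedge\dots\wedge i\alpha_p\wedge\overline\alpha_p$ of $(1,0)$-covectors. These span the real $(p,p)$-covectors. By compactness and a partition of unity, $\cT^p(V)$ contains all smooth real $(p,p)$-forms. So every $z\in Z_p(V)$ defines a current with measure coefficients.

The value $z(h\phi^*\omega^p)$ is the integral against this current whenever $h$ has compact support in the domain of $\phi$. By dominated convergence, the current therefore determines $z$.

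For a generator $f_*S$, choose a smooth projective compactification of $W$ to which $f$ extends. The extension of $S$ by zero has finite mass there, so it is closed. Its direct image $f_*S$ is then closed and positive. Conversely, if $V$ is projective, every closed positive current on $V$ has finite mass by Lemma~\ref{mass}. In that case a smooth closed real form becomes positive after adding a large multiple of a power of a K\"ahler form. In general, such a form is the direct image of its pull-back to a smooth projective birational model of $V$.
\end{proof}

\subsection{The class map}
We return to real varieties. Complex conjugation acts on $Z_p(X_\C)$ by the involution $(-1)^pF_{\infty*}$, which takes the generators to generators. Put
$$Z(X)=\bigoplus_{p\geq0}\{z\in Z_p(X_\C):F_{\infty*}z=(-1)^pz\}.$$
Taking invariants is exact. By Theorem~\ref{exact}(i), $Z$ is therefore a Borel--Moore theory $\cV\to D(\R)$, concentrated in degree $0$.

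Let $V$ be smooth and proper. If $z\in Z(V)$ has bidimension $(p,p)$, then $(2\pi i)^{-p}z$ is a cycle of degree $0$ in $\fD({}'E(V))$. We identify $z$ with this cycle. By Proposition~\ref{currents} we obtain a natural map $Z(V)\to\cH^{\rm w}(V)$. By (E2) and Lemma~\ref{smooth} it lifts uniquely to the connective cover $\cH^{\rm a}(V)$. By Theorem~\ref{kuijper} this lift extends uniquely to a morphism of Borel--Moore theories
$$\cl:Z\to\cH^{\rm a}.$$
We also write $\cl$ for its composite with $\cH^{\rm a}\to\cH^{\rm w}$, and we put $\cA=\fib(\cl:Z\to\cH)$.

\begin{prop}\label{green}
The complex $\cA^{\rm a}(X)$ is connective for every variety $X$. If $V$ is smooth and proper, then $\pi_{-1}\cA^{\rm w}(V)=0$.
\end{prop}
\begin{proof}
Let $V$ be smooth and proper. By (E2) and Theorem~\ref{exact}(ii), the map $Z(V)\to\pi_0\cH(V)$ is surjective. Hence $\pi_{-1}\cA(V)=0$. Since $\cH^{\rm a}(V)$ is connective, so is $\cA^{\rm a}(V)$. Now apply Lemma~\ref{conn}.
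\end{proof}

\begin{rem}
For $V$ smooth and proper, Proposition~\ref{currents} and \cite[Theorem 2.6]{Bu1} describe $\pi_0\cA(V)$ explicitly. It consists of the sums $\gamma$ of currents of types $(q,q)$, with the usual reality conditions, such that $\partial\overline\partial\gamma\in Z(V)$, modulo ${\rm Im}\,\partial+{\rm Im}\,\overline\partial$. It contains the smooth forms and the Green currents of \cite{GS1}. Direct images on it are those of currents.
\end{rem}

\section{Arithmetic localization theorem}\label{s4}
\subsection{The statement}
\begin{defn}
The equivariant arithmetic G-theory spectrum of an $H$-scheme $X$, with respect to $g$, is the homotopy pull-back
$$\xymatrix{\hG(X,H)\ar[r]\ar[d]&Z(X_g)_R\ar[d]^{\cl}\\G(X,H)\ar[r]^{\tau_g}&\cH(X_g)_R.}$$
We put $\hG_m(X,H)=\pi_m\hG(X,H)$. The induced map $\hG_0(X,H)\to Z(X_g)_R$ is the curvature.
\end{defn}

There are two versions, $\hG^{\rm a}$ and $\hG^{\rm w}$. The square gives fibre sequences
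\begin{gather}
\fib(\tau_g)\to\hG(X,H)\to Z(X_g)_R,\label{f1}\\
\cA(X_g)_R\to\hG(X,H)\to G(X,H).\label{f2}
\end{gather}
By (\ref{f1}), $\hG_m(X,H)=\pi_m\fib(\tau_g)$ for $m\geq1$. By (\ref{f2}) and Proposition~\ref{green}, we have the familiar exact sequence
$$G_1(X,H)\to\pi_0\cA(X_g)_R\to\hG_0(X,H)\to G_0(X,H)\to0.$$
Surjectivity for $\hG^{\rm w}$ follows from surjectivity for $\hG^{\rm a}$, which maps to it. The precise form of Theorem~\ref{main} is the following.

\begin{thm}\label{precise}
(i). The functor $\hG(\cdot,H)$ is a Borel--Moore theory on $\cV^H$, and $\hG(\cdot,H)\to G(\cdot,H)$ is a morphism of Borel--Moore theories.

(ii). Let $Y\subset X$ be an invariant closed subscheme with complement $U$. Then $\hG_0^{\rm a}(X,H)\to\hG_0^{\rm a}(U,H)$ is surjective. The same holds for $\hG_0^{\rm w}$ if $Y_g$ is smooth and proper.

(iii). Let $X$ be a regular $\mu_n$-equivariant arithmetic scheme. For $m\geq1$ there are isomorphisms $\hK_m(X,\mu_n)\cong\hG_m(X,\mu_n)$ over $K_m(X,\mu_n)$, compatible with open immersions.

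(iv). If moreover $X$ is proper, there is an injective homomorphism $\hK_0(X,\mu_n)\to\hG_0(X,\mu_n)$ over $K_0(X,\mu_n)$. Its image is the subgroup of classes with smooth curvature.
\end{thm}

The isomorphisms in (iii) depend on a single homotopy, chosen independently of $X$. The embedding in (iv) depends in addition on a metric on $X(\C)$ and on one further homotopy.

\subsection{Comparison with the Burgos--Wang regulator}
We recall the form of the construction in \cite{BW}. For an exact category $\mathcal U$, let $\widetilde\Q C_*(\mathcal U)$ be the complex of exact cubes modulo degenerate ones. There is a natural map
$${\rm Cub}:|S_\bullet\mathcal U|\to\Omega^{\infty-1}\widetilde\Q C_*(\mathcal U)$$
from Waldhausen's construction. It induces $K_*(\mathcal U)_\Q\cong H_*(\widetilde\Q C_*(\mathcal U))$, by McCarthy's theorem \cite{MC}. Now let $\mathcal U$ be the category of vector bundles on a smooth variety $B$, with metrics that are smooth at infinity. Higher Bott--Chern forms give a chain map from $\widetilde\Q C_*(\mathcal U)$ to a model of $\tau_{\geq0}\cE(B)$, natural in $B$. Its composite with Cub is the Burgos--Wang regulator. On $K_0$ it is the Chern character.

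The next lemma is a variant of Scholbach's comparison theorem \cite[Section 5]{Sc}. The argument with Grassmannians is due to Riou \cite{Ri2}.

\begin{lem}\label{bw}
The Burgos--Wang regulator is $\Omega^{\infty-1}$ of a morphism $\ch^{\rm BW}:\cK\to\cE$ of presheaves of spectra. This morphism is homotopic to $\ch$.
\end{lem}
\begin{proof}
By McCarthy's theorem, the source and the target of Cub both take equivalences of exact categories to equivalences and finite products to products. Apply Cub to Segal's $\Gamma$-category of $(\mathcal U,\oplus)$. We get a natural map of special $\Gamma$-spaces. On the source this gives the usual delooping of K-theory. The target comes from a special $\Gamma$-object in spectra, so it has its given delooping. This proves the first assertion.

Put $\delta=\ch-\ch^{\rm BW}$. It vanishes on $K_0$. The motivic space $\Omega^\infty\cK$ is $\Z\times{\rm Gr}$ \cite[\S4, Theorem 3.13]{MV}, a sequential colimit of finite disjoint unions of Grassmannians. The transition maps are surjective on $\pi_*\cE$, by the Schubert decomposition. So the Milnor sequence has no $\lim^1$ term, and $\Omega^\infty\delta$ is null-homotopic.

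Let $\cK'=\tau_{\geq1}\cK$, formed sectionwise, and put $\mathcal M=\Q\otimes\Sigma^\infty\Omega^\infty\cK'$. By the Milnor--Moore theorem,
$$\pi_*\mathcal M=\bigoplus_{k\geq1}{\rm Sym}^k(\pi_*\cK'_\Q).$$
Multiplication by $2$ on $\cK'$ induces an endomorphism $\psi$ of $\mathcal M$ which acts by $2^k$ on the $k$-th summand. So the fibre of $\mathcal M\to\mathcal M[(\psi-2)^{-1}]$ has the first summand as its homotopy. The counit $\mathcal M\to\cK'_\Q$ is an equivalence on this fibre, and hence has a section. Since $\Omega^\infty\delta$ is null and $\cE$ is rational, $\delta$ vanishes on $\mathcal M$. It therefore vanishes on $\cK'$.

Finally, the map $\mathbb S\oplus\cK'\to\cK$ given by the unit is a rational equivalence on Zariski stalks. As $\cE$ is a rational sheaf and $\delta(1)=0$, we conclude that $\delta$ is null.
\end{proof}

\subsection{Proof of the statement}
\begin{proof}[Proof of Theorem~\ref{precise}]
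(i). The functor $X\mapsto X_g$ from $\cV^H$ to $\cV$ preserves the sequences $Y\to X\to U$. By Sections~\ref{s2} and~\ref{s3}, both $\tau_g$ and $\cl$ are thus morphisms of Borel--Moore theories on $\cV^H$. Their pull-back is again a Borel--Moore theory.

(ii). By (i), the cokernel of the restriction map embeds in $\hG_{-1}(Y,H)$. By (\ref{f2}), this group is a quotient of $\pi_{-1}\cA(Y_g)_R$. The latter vanishes in both cases by Proposition~\ref{green}.

(iii). We have $K(X,\mu_n)\simeq G(X,\mu_n)$ by \cite[Section 5]{Th1}. Tang's map \cite[Section 2.3]{T1} restricts a hermitian bundle to $X_g$, averages its metric, and applies the equivariant higher Bott--Chern forms. The weight spaces are orthogonal for the averaged metric, and these forms are computed weight by weight. So his map is $\Omega^{\infty-1}$ of
$$\sum_{l\in\Z/n\Z}\zeta_n^l\;\ch^{\rm BW}\circ e_l,$$
where $e_l$ is the exact functor taking the part of weight $l$ of the restriction to $X_g$. By Lemma~\ref{bw}, this map is homotopic to $\ch_g$. Hence $\hK_m(X,\mu_n)\cong\pi_m\fib(\ch_g)$ for $m\geq1$. By Proposition~\ref{formula}, $\fib(\ch_g)\simeq\fib(\tau_g)$ over $K(X,\mu_n)$. All these homotopies are compatible with open immersions. Now use (\ref{f1}).

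(iv). Put $V=X_g$, a smooth projective variety. Let $Z^{\rm sm}\subset Z(V)$ be the subspace of smooth forms. As explained in \cite[Section 2.3]{T1}, $\hK_0(X,\mu_n)$ is obtained from the homotopy fibre of the regulator after the cycles of degree $0$ are divided out of its target. That is,
$$\hK_0(X,\mu_n)=\pi_0\big(K(X,\mu_n)\times_{\cE(V)_R}Z^{\rm sm}_R\big).$$
Let $\Phi:\cE(V)_R\to\cH(V)_R$ be the equivalence of Lemma~\ref{smooth} multiplied by $\ch(\lambda)^{-1}$. Then $\Phi\circ\ch_g\simeq\tau_g$. Choose a K\"ahler metric on $X(\C)$ which is invariant under $\mu_n$ and $F_\infty$. Its equivariant Todd form $\theta$ is an invertible element of $Z^{\rm sm}_R$ representing $\Td(V)\,\ch(\lambda)^{-1}$. By Proposition~\ref{currents}, the square
$$\xymatrix{Z^{\rm sm}_R\ar[r]^{\theta\wedge}\ar[d]&Z(V)_R\ar[d]^{\cl}\\\cE(V)_R\ar[r]^\Phi&\cH(V)_R}$$
commutes on $\pi_0$. It is a square in $D(R)$ and $R$ is a field, so it commutes up to homotopy. Choose a homotopy. The resulting map of pull-backs has cofibre $(Z(V)/Z^{\rm sm})_R$, placed in degree $0$. We obtain an exact sequence
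$$0\to\hK_0(X,\mu_n)\to\hG_0(X,\mu_n)\to(Z(V)/Z^{\rm sm})_R,$$
in which the last map is induced by the curvature.
\end{proof}

\subsection{Two counterexamples}
In this subsection $D=\Z$, $H=1$ and $R=\R$. We first show that absolute Hodge homology is needed for the final surjectivity.

\begin{prop}
The restriction $\hG^{\rm w}_0(\mathbb A^5_\Z)\to\hG^{\rm w}_0(\mathbb G_{m,\Z}^5)$ is not surjective.
\end{prop}
\begin{proof}
Let $Q$ be the cofibre of $\cH^{\rm a}\to\cH^{\rm w}$. There is a natural fibre sequence $\hG^{\rm a}(X)\to\hG^{\rm w}(X)\to\Omega Q(X_\R)$. Since $\hG^{\rm a}(X)$ is connective, $\hG^{\rm w}_0(X)\to\pi_1Q(X_\R)$ is surjective. By (E1), (E2) and Lemma~\ref{smooth}, $\pi_1Q(\mathbb A^5)=0$. So it suffices to show that $\pi_1Q(\mathbb G_m^5)\neq0$.

The class of $(2\pi i)^{-2}\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_5}{z_5}$ is a non-zero $\sigma$-invariant element of $H^5((\C^\times)^5,\R(3))\cap F^3$. It therefore lifts to $H^5_{\mathcal D}(\mathbb G_m^5,\R(3))\subset\pi_1\cE^{\rm w}(\mathbb G_m^5)$. The lift does not come from $\pi_1\cE^{\rm a}(\mathbb G_m^5)$, because $H^5((\C^\times)^5)$ is pure of weight $10$ and so $W_6H^5=0$.
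\end{proof}

Next we show that currents are needed. Let $\hK^{\rm T}_m$ be Takeda's groups \cite{Ta}; for $m=0$ they are the groups of Gillet and Soul\'e. They surject onto $K_m$. Each of their elements has a smooth Chern form, which represents the regulator of the underlying class. Takeda's groups are defined for proper schemes, so we allow an arbitrary candidate for the group of the open part.

\begin{prop}\label{smoothfail}
Let $X=\PP^1_\Z$, let $i:Y\to X$ be the section at infinity and let $U=\mathbb A^1_\Z$. Let $m=0$ or $m\in\{5,9,13,\dots\}$. Suppose that $j^*:\hK^{\rm T}_m(X)\to P$ is a homomorphism through which the restriction of the Chern form to $U(\C)$ factors. Then there is no lift $\widehat\imath_*:\hK^{\rm T}_m(Y)\to\hK^{\rm T}_m(X)$ of $i_*$ with $j^*\widehat\imath_*=0$.
\end{prop}
\begin{proof}
Choose $y\in K_m(\Z)$ with non-zero regulator. For $m>0$ it exists by Borel's theorem and the comparison of regulators \cite{Bu2}. The regulator of $i_*y=\beta y$ is $\kappa\,\ch(y)$, which is non-zero by the projective bundle formula. Lift $y$ to $\widehat y\in\hK^{\rm T}_m(Y)$. If $j^*\widehat\imath_*\widehat y=0$, the Chern form of $\widehat\imath_*\widehat y$ vanishes on $U(\C)$. It then vanishes on $X(\C)$ by continuity, which is a contradiction.
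\end{proof}

\section{Application: Arithmetic concentration theorem}\label{s5}
Let $N$ be a finitely generated abelian group and $H=\Spec D[N]$. A homomorphism $g:N\to R^\times$ defines a semisimple element at infinity, with $M=g(N)$. Let $N$ act on $R$ through $g$. By construction $\tau_g$ is $\mathbb S[N]$-linear, and $\cl$ is $R$-linear. Hence $\hG(\cdot,H)$ is a Borel--Moore theory with values in $\mathbb S[N]$-modules. In particular, the groups $\hG_m(X,H)$ are modules over the representation ring $\Z[N]$, and the localization sequence is $\Z[N]$-linear.

Tang \cite[Theorem 5.2]{T1} deduced from Theorem~\ref{tang} a concentration isomorphism for $H=\mu_n$, in positive degrees, at the primes $\rho$ with $H_\rho=H$. We can now prove it in general.

\begin{thm}
Let $X$ be any $H$-scheme and let $\rho$ be any prime ideal of $\Z[N]$. For every $m\geq0$, the inclusion $\iota:X^{H_\rho}\to X$ induces an isomorphism
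$$\iota_*:\hG_m(X^{H_\rho},H)_\rho\cong\hG_m(X,H)_\rho.$$
Its inverse commutes with all proper direct images, with restriction to invariant open subschemes, and with the boundary maps of the localization sequences.
\end{thm}
\begin{proof}
Put $U=X\setminus X^{H_\rho}$. By Theorem~\ref{precise}(i), it suffices to show that $\hG_*(U,H)_\rho=0$. We have $G_*(U,H)_\rho=0$ by Theorem~\ref{thomason}. In view of (\ref{f2}), it remains to show that $(\pi_*\cA(U_g)_R)_\rho=0$.

Suppose first that $\ker g\subset N_\rho$. Then $H_\rho$ is contained in $T$ after base change to $A$. So $U_g\subset(U^{H_\rho})_\R=\emptyset$, and $\cA(U_g)=0$. Otherwise there is $\chi\in\ker g$ with $1-[\chi]\notin\rho$. This element annihilates $\pi_*\cA(U_g)_R$, so the localization again vanishes.

The last assertion holds because $\iota_*$ is induced by a morphism of Borel--Moore theories.
\end{proof}

\end{document}
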